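\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{cor}{Corollary}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\Large\bf Hypersurfaces in $\HH^{n+1}$ beyond Nonnegative Ricci Curvature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A hypersurface in hyperbolic space with principal curvatures $0<\kappa_1\le\dots\le\kappa_n$ has nonnegative Ricci curvature when the numbers $\kappa_1\kappa_i-1$, $i\ge2$, have nonnegative sum. We replace this sum by an arbitrary weighted sum. For every choice of nonnegative weights we decide whether complete immersed hypersurfaces must be embedded, and we find all asymptotic boundaries of properly embedded ones. These are exactly the closed subsets of a round sphere whose dimension is determined by the first nonzero weight. The whole sphere occurs only for equidistant tubes.
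\end{abstract}

\section{Introduction}

Let $\phi:M^n\to\HH^{n+1}$ be a smooth, connected, immersed hypersurface with principal curvatures $0<\kappa_1\le\dots\le\kappa_n$. The following pointwise conditions are successively weaker:
$$
\begin{array}{ll}
\kappa_1\kappa_2\ge1 & \text{\em nonnegative sectional curvature}\\
\kappa_1(\kappa_2+\dots+\kappa_n)\ge n-1 & \text{\em nonnegative Ricci curvature}\\
\kappa_1\kappa_n\ge1 & \text{\em every tangent vector lies in a nonnegatively curved plane.}
\end{array}
$$
All three have the form
\begin{equation}\label{cond}
\kappa_1>0,\qquad \sum_{i=2}^n a_i(\kappa_1\kappa_i-1)\ge0,
\end{equation}
with constants $a_i\ge0$ that do not all vanish. We say that \eqref{cond} has \emph{index} $m$ if $a_{m+1}$ is the first nonzero weight. Thus $1\le m\le n-1$. The first two conditions above have index $1$, and the third is the only one of index $n-1$.

Following work of Epstein \cite{Ep}, Alexander and Currier \cite{AC1,AC2} proved that a complete embedded hypersurface with nonnegative sectional curvature has at most two points at infinity, with two only for an equidistant tube about a geodesic. Bonini, Ma and Qing extended this to immersions with nonnegative sectional curvature \cite{BMQ1}, and to proper embeddings with nonnegative Ricci curvature \cite{BMQ2}. The latter paper repeats the question from \cite{AC2} of whether embeddedness is needed in the Ricci case. Ma and Qing \cite{MQ} then described the asymptotics of a single end. In the parallel setting of conformal metrics, intermediate curvature conditions are known to bound the Hausdorff dimension of the singular set \cite{LMQZ}. Here we treat the entire family \eqref{cond}.

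\begin{main}
For $n\ge3$, let $\phi:M^n\to\HH^{n+1}$ be a complete, connected, immersed hypersurface satisfying a condition \eqref{cond} of index $m$, and let $\Sigma=\phi(M)$.
\begin{enumerate}
\item[(1)] If $m\le n-2$, then $\phi$ is a proper embedding onto the boundary of a convex body.
\item[(2)] If $\phi$ is a proper embedding, then $\partial_\infty\Sigma$ lies in a round $(m-1)$-sphere. If it is the whole sphere, then $\Sigma$ is an equidistant tube about a totally geodesic $\HH^m$.
\end{enumerate}
Both statements are sharp for every choice of weights. Statement (1) is false for $m=n-1$, and every closed subset of a round $(m-1)$-sphere occurs in (2).
\end{main}

\begin{cor}
Let $n\ge3$ and $a_2>0$. Then a complete, connected, immersed hypersurface satisfying \eqref{cond} is properly embedded and has at most two points at infinity, with two only for an equidistant tube about a geodesic. If $a_2=0$, the two-point bound fails even for proper embeddings.
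\end{cor}

Nonnegative Ricci curvature forces strict convexity for one choice of normal. So equal weights give the theorem of \cite{BMQ2}, with no embeddedness assumption. But already
$$(\kappa_1\kappa_n-1)+\eps(\kappa_1\kappa_2-1)\ge0$$
suffices, for any $\eps>0$. For small $\eps$ this inequality permits negative scalar curvature, and the splitting theorem used in \cite{BMQ2} is unavailable. One cannot go below $\kappa_1\kappa_n\ge1$. Indeed, suppose a pointwise condition persists when the curvatures increase, and admits positive curvatures with $\kappa_1\kappa_n<1$. Choose $r$ with $\kappa_1<\tanh r$ and $\kappa_n<\coth r$. Then the condition holds on all small compactly supported perturbations of the tube of radius $r$ about a geodesic, so rigidity fails.

Part (2) rests on the fact that $\kappa_1\kappa_n\ge1$ makes the distance to $\Sigma$ concave on the convex side. This step is modelled on Cheeger and Gromoll \cite{CG}; see also Gromov's inward equidistant deformations \cite{Gr}. An immersion has no convex side. For part (1) we instead compare $\phi$ with the pleated hypersurface that Kulkarni and Pinkall \cite{KP} associate to its hyperbolic Gauss map, which Smith \cite{Sm} used as a barrier in an existence problem. Our main task is to show that the distance between the two attains its infimum.

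One question remains open. For $m=n-1$, the coverings of the tubes $\HH^{n-1}\times\Sp^1$ are not embedded. We do not know whether they are the only exceptions to (1), as they are for $n=2$ by \cite{BMQ1}.

\section{Calculations for Support Functions in Hyperbolic Space}

We use only the following consequence of \eqref{cond}: for some constant $\delta\in(0,\frac12]$,
\begin{equation}\label{C}
\kappa_1\big((1-\delta)\kappa_n+\delta\kappa_{m+1}\big)\ge1 .
\end{equation}
In particular $\kappa_1\kappa_n\ge1$.

Regard $\HH=\HH^{n+1}$ as the hyperboloid in $\R^{1,n+1}$, with distance $|yy'|$, and $\Sp^n=\partial_\infty\HH$ as the set of future null rays $[\xi]$. For $y\in\HH$, the map $v\mapsto[y+v]$ on unit tangent vectors gives a round metric $\sigma_y$ on $\Sp^n$. Let $N$ be the outer unit normal, so that $dN=d\phi\circ A$ with $A>0$. Put
$$\psi=\phi+N,\qquad G=[\psi],\qquad b_y=\log(-\ip y\psi).$$
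The hyperbolic Gauss map $G$ is a local diffeomorphism, and $\hat g:=\ip{d\psi}{d\psi}=e^{2b_y}G^*\sigma_y$. The number $b_y(x)$ is the signed distance from $y$ to the horoball tangent to $\phi$ at $x$ from outside. It is $1$-Lipschitz in $y$.

\begin{lemma}\label{second}
Let $x$ be a local minimum of $b_y$, and let $c$ be a unit speed geodesic with $c(0)=y$. Then there is a curve $x(t)$ with $x(0)=x$ such that $\frac{d^2}{dt^2}b_{c(t)}(x(t))\le0$ at $t=0$.
\end{lemma}

\begin{proof}
Since $x$ is critical, $y=\cosh r\,\phi-\sinh r\,N$ at $x$, where $r=b_y(x)$. In a principal frame the Hessian of $-\ip y\psi$ is diagonal, with entries $(1+\kappa_i)(\cosh r-\kappa_i\sinh r)\ge0$. Hence $\tanh r\le1/\kappa_n\le\kappa_1$.

Let $w$ be the component of $\dot c(0)$ in $d\phi(T_xM)$, and choose $x(t)$ with $d\psi(\dot x(0))=e^rw$. At $t=0$ the function $f=-\ip{c(t)}{\psi(x(t))}$ satisfies $f=e^r$, $(f'/f)^2=1-|w|^2$, and
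$$\frac{f''}f=1-2|w|^2+e^r\sum_i\frac{\cosh r-\kappa_i\sinh r}{1+\kappa_i}w_i^2 .$$
Therefore
$$(\log f)''=e^r\sum_i\frac{\sinh r-\kappa_i\cosh r}{1+\kappa_i}w_i^2\le0.\qedhere$$
\end{proof}

A continuous function of one variable is concave if at each point it has a smooth upper support with nonpositive second derivative there. So for $W\subset M$, the function $y\mapsto\min_Wb_y$ is concave on any convex set where the minimum is attained in the interior of $W$.

\begin{lemma}\label{hull}
Let $f$ be concave, Lipschitz and bounded below on a closed convex set $K\subset\HH$. If $\Lambda\subset\partial_\infty K$ is closed and has at least two points, then $f=\sup_Kf$ on the convex hull of $\Lambda$.
\end{lemma}

\begin{proof}
The function $f$ is constant on each line $\gamma\subset K$ and nondecreasing on each ray in $K$. Every point of $K$ starts a ray in $K$ whose distance to $\gamma$ tends to $0$. Thus every line of $K$ lies in the closed convex set $\{f=\sup_K f\}$.
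\end{proof}

Let $P\subset\HH$ be totally geodesic of dimension $k$, $1\le k\le n$, and let $S_P$ be the unit sphere of $P^\perp\subset\R^{1,n+1}$. The map $(p,z)\mapsto[p+z]$ identifies $P\times S_P$ with $\Sp^n\setminus\partial_\infty P$. Using a local inverse of $G$, write $\psi=e^U(p+z)$. We call $U$ the \emph{support function relative to $P$}. Its value at $(p,z)$ is the value of $b_p$ there. With respect to the product metric, set
$$T[U]=J-2\nabla^2U+2\,dU\otimes dU-|dU|^2I,\qquad J=(-I_P)\oplus I_{S_P}.$$
The null vector $\phi-N$ is orthogonal to $d\psi$ and has product $-2$ with $\psi$. So it equals $e^{-U}(p-z+2\nabla U+|dU|^2(p+z))$, and
$$\ip{d\psi}{d(N-\phi)}=\ip{\nabla^2\psi}{\phi-N}=T[U].$$
The eigenvalues of $T[U]$ are therefore (cf.\ \cite{EGM})
\begin{equation}\label{mu}
\mu_i=e^{2U}\frac{\kappa_i-1}{\kappa_i+1},\qquad\text{that is,}\qquad\log\kappa_i=2\,\mathrm{artanh}(e^{-2U}\mu_i).
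\end{equation}

A \emph{limit support function} is a function $U$ that is locally a uniform limit of support functions $U_j$ of hypersurfaces satisfying \eqref{C} with a fixed $\delta$. Suppose a smooth function $w$ touches $U$ from below at $q$. Making the contact strict and minimizing $U_j-w$, we find points $q_j\to q$ at which $T[U_j]\le T[w]+o(1)$. Hence the eigenvalues $\mu_1\le\dots\le\mu_n$ of $T[w](q)$ satisfy $\mu_1+\mu_n\ge0$. If all $|\mu_i|<e^{2U(q)}$, then the numbers $\kappa_i$ obtained from them by \eqref{mu} also satisfy \eqref{C}.

\begin{lemma}\label{contact}
Let $U$ be a limit support function on an open subset of $P\times S_P$. Suppose that $U\ge r$ for a constant $r\ge0$, and that $F=\{U=r\}$ is nonempty. Then $k\le n-1$, and:
\begin{enumerate}
\item[(i)] $F$ meets each slice $P\times\{z\}$ in an open subset of that slice;
\item[(ii)] no linear function of $z$ has a positive local minimum on $F$;
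\item[(iii)] if $r>0$, then $k\le m$;
\item[(iv)] $F$ is open if $k=n-1$, or if $k=m$ and $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The test function $w=r$ has $T[w]=J$, so $k\le n-1$. If $r>0$, its curvatures are $\tanh r$, taken $k$ times, and $\coth r$. Thus \eqref{C} gives (iii).

Now let $h$ be smooth, and let $h|_F$ have a local maximum $h(q)=0$. Subtracting a quartic makes the maximum strict. A minimizer $q_\eps$ of $U-\eps h$ in a small closed ball about $q$ satisfies $0\le U(q_\eps)-r\le\eps h(q_\eps)$. Hence $q_\eps\to q$ and $U(q_\eps)=r+o(\eps)$. At $q_\eps$ we have a test function with $T=J-2\eps\nabla^2h(q)+o(\eps)$. Let $H_P$ and $H_S$ be the diagonal blocks of $\nabla^2h(q)$. Up to $o(\eps)$,
$$\mu_1=-1-2\eps\lambda_{\max}(H_P),\quad\mu_{k+1}=1-2\eps\lambda_{\max}(H_S),\quad\mu_n=1-2\eps\lambda_{\min}(H_S).$$
It follows that
\begin{equation}\label{lin}
\lambda_{\max}(H_P)+(1-\delta')\lambda_{\min}(H_S)+\delta'\lambda_{\max}(H_S)\le0
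\end{equation}
with $\delta'=0$. When $k=m$ and $r>0$, linearizing \eqref{C} gives \eqref{lin} with $\delta'=\delta$ as well.

A linear function $\ell(z)$ has Hessian $-\ell I$ on $S_P$, so $h=-\ell$ gives (ii). Next apply \eqref{lin} to $e^{Lh}-1$ and let $L\to\infty$. We find that $dh(q)$ vanishes on $TP$, and that it vanishes entirely in the cases listed in (iv). Take $h$ to be minus the squared coordinate distance from a nearby point outside $F$. This proves (iv). In general it shows that the normal of every coordinate ball touching $F$ from outside annihilates $TP$. Bony's theorem \cite[Th\'eor\`eme 2.1]{Bo} states that a closed set is invariant under the flow of any Lipschitz vector field annihilated by all such normals. This proves (i).
\end{proof}

For $k=n-1$ we need a substitute for (iii) when $r=0$. In this case let $e(\theta)$, $\theta\in\R$, parametrize the circle $S_P$ by arclength.

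\begin{lemma}\label{collapse}
Let $m\le n-2$ and $\dim P=n-1$. Let $\phi_j$ be immersions satisfying \eqref{C} with a fixed $\delta$, defined on domains exhausting $P\times\R$. Then $(\phi_j,N_j)$ cannot converge locally uniformly to $(p,e(\theta))$.
\end{lemma}

\begin{proof}
Suppose it does. We usually omit $j$. All estimates hold on compact sets for large $j$.

\emph{Step 1: coordinates.} Define new functions $p$ and $\theta$ by rescaling $\phi$ to $\tilde\phi=p+Z$ with $p\in P$, $Z\in P^\perp$, and rescaling $N$ to a vector $\tilde N$ with $P^\perp$-component $e(\theta)$. A nonzero tangent vector with $dp=0$ has $0<\ip{d\tilde\phi}{d\tilde N}=\ip{dZ}{e'}d\theta$. So $(p,\theta)$ is a local diffeomorphism. It tends to the identity, hence restricts to a covering over any given ball, and we may use it as coordinates there.

Put $h=\ip Ze$. The relations $\ip{\tilde\phi}{\tilde N}=\ip{d\tilde\phi}{\tilde N}=0$ give
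$$Z=he+h_\theta e',\qquad \tilde N=e+hp-\nabla_Ph .$$
In particular $h\to0$ in $C^1$. Set $Q=hI-\nabla_P^2h$, $\rho=h+h_{\theta\theta}$ and $\zeta=d_Ph_\theta$. Up to factors $1+o(1)$, the first and second fundamental forms are
$$|dp|^2+(\rho\,d\theta+\zeta)^2\qquad\text{and}\qquad Q+\rho\,d\theta^2 .$$
Thus $Q>0$ and $\rho>0$. The trace of the second form with respect to the first is $\tr Q+(1+|\zeta|^2)/\rho$. Its least eigenvalue is at most $1/\rho$, and at most $Q(u,u)/(1+\zeta(u)^2)$ for each unit $u\in TP$.

Since $m+1<n$, \eqref{C} gives $\kappa_1\sum_i\kappa_i\ge1/(1-\delta)$. So the product of the trace and the least eigenvalue exceeds a constant $a>1$. Taking first $u$ parallel to $\zeta$ and then $u$ arbitrary, we get
\begin{equation}\label{two}
\rho\le2\tr Q,\qquad a\rho\le Q(u,u)\,(1+|\zeta|^2+\rho\tr Q).
\end{equation}

\emph{Step 2: normalization.} Consider the width
$$W(p,\theta)=h(p,\theta)+h(p,\theta+\pi)=\int_0^\pi\rho(p,\theta+s)\sin s\,ds>0 .$$
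By \eqref{two}, $2\Delta_PW+W_{\theta\theta}\le(2n-3)W$. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives $\int_EW\le C_E\min_EW$ for compact $E$. Fix $o\in P$ and put $\eps=W(o,0)$, so that $\eps\to0$.

Since $Q>0$, the functions $h(\cdot,\theta)$ and $W(\cdot,\theta)$ lie below their tangent linear functions. (A linear function on $P$ is the restriction of a linear form.) As $W>0$, this gives $W(p,\theta)\le CW(p',\theta)$. Hence, for each $p$, the integrals of $W$, and then of $\rho$, over bounded $\theta$-intervals are $O(\eps)$. Solving $h+h_{\theta\theta}=\rho$ yields
$$h(p,\theta)=h(p,0)\cos\theta+h(p,\tfrac\pi2)\sin\theta+O(\eps),\qquad W=O(\eps).$$
Let $\ell_\theta$ be the linear function tangent to $h(\cdot,\theta)$ at $o$. Then
$$0\le\ell_\theta-h(\cdot,\theta)\le\ell_\theta+\ell_{\theta+\pi}-W(\cdot,\theta)=O(\eps),$$
because $\ell_\theta+\ell_{\theta+\pi}$ is positive on the unit ball about $o$ and is $O(\eps)$ at $o$. So the functions
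$$v_j=(h-\ell_0\cos\theta-\ell_{\pi/2}\sin\theta)/\eps$$
are locally uniformly bounded. They satisfy $v_jI-\nabla_P^2v_j=Q/\eps>0$ and $v_j+(v_j)_{\theta\theta}=\rho/\eps>0$, so they are locally uniformly Lipschitz. Pass to a convergent subsequence. Then $W/\eps\to V$ with $V(o,0)=1$, and $V>0$ by the weak Harnack inequality.

\emph{Step 3: comparison.} Fix $\beta>0$ with $1+\beta^2<a(1-\beta^2)$. On the set where $|op|$ and $|\theta|$ are less than $\pi/(2\beta)$, some multiple $w$ of $\cos(\beta|op|)\cos(\beta\theta)$ touches $V$ from below, at a point $q_0$. There $w_{uu}=w_{\theta\theta}=-\beta^2V(q_0)$, where $u$ is a radial unit vector in $P$. In normal coordinates centered at $q_0$, minimize
$$v_j(q)+v_j(q'+(0,\pi))+\eps^{-1/2}|q-q'|^2-w(q)+|q|^4$$
over $q,q'$ in a small closed ball. The minimizers tend to $(q_0,q_0)$. At the two resulting points, each Hessian of $v_j$ is at least $-C\eps^{-1/2}$, and their sum is at least $\nabla^2w(q_0)-o(1)$.

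The bound on the sum gives $Q=O(\eps)$ at both points, so $\rho=O(\eps)$ by \eqref{two}. The individual bounds then show that the mixed derivatives of $v_j$ are $O(\eps^{-1/2})$. As $\ell_0,\ell_{\pi/2}\to0$, we get $\zeta\to0$ at both points. Now \eqref{two} gives $Q(u,u)\ge(a-o(1))\rho$ there. Adding and dividing by $\eps$, we obtain $(1+\beta^2)V(q_0)\ge a(1-\beta^2)V(q_0)$, a contradiction.
\end{proof}

\section{Asymptotic Boundary of Embedded Hypersurfaces}

In this section $m=n-1$ is allowed. We first prove a more precise form of part (2).

\begin{theorem}\label{emb}
Let $\Sigma$ be connected, properly embedded, and satisfy \eqref{C}. Suppose $\partial_\infty\Sigma$ has at least two points. Let $C$ be its convex hull, and let $P$ be the totally geodesic subspace spanned by $C$. Then $\dim P\le m$. If $\dim P=m$, then for some $r>0$,
$$\{\cosh r\,p+\sinh r\,z:\ p\in C,\ z\in S_P\}\subset\Sigma .$$
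\end{theorem}

\begin{proof}
The closed inner side $K$ of $\Sigma$ is connected and locally convex, hence convex. The map $G$ is injective, since a Busemann function has at most one minimum point on $K$. The open outer tangent horoballs miss $K$. So for $y\in K$ we have $b_y\ge\dist(y,\Sigma)$, with equality at a nearest point. By Lemma \ref{second}, $\dist(\cdot,\Sigma)$ is concave on $K$. By Lemma \ref{hull}, it equals its supremum $r>0$ on $C$.

Let $p_0$ lie in the interior $C^\circ$ of $C$ in $P$, and choose $x_0$ with $b_{p_0}(x_0)=r$. The function $p\mapsto b_p(x_0)$ on $P$ has a local minimum at $p_0$. Hence $\psi(x_0)=e^r(p_0+z_0)$ with a unit vector $z_0\perp P$; in particular $P\ne\HH$. On $G(\Sigma)\cap(C^\circ\times S_P)$ we have $U\ge r$, with equality at $(p_0,z_0)$. Lemma \ref{contact}(iii) gives $\dim P\le m$.

If $\dim P=m$, the contact set $F$ is open by Lemma \ref{contact}(iv). On $F$ we have $\phi=\cosh r\,p+\sinh r\,z$. By properness, $F$ is also closed in the connected set $C^\circ\times S_P$. So $F=C^\circ\times S_P$, and we finish by taking closures.
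\end{proof}

\begin{proposition}\label{ex}
Let $P\subset\HH$ be totally geodesic of dimension $m\le n-1$, and let $\Lambda\subset\partial_\infty P$ be closed. There is a smooth, connected, properly embedded, strictly convex hypersurface $\Sigma$ with $\kappa_1\kappa_{m+1}\ge1$ and $\partial_\infty\Sigma=\Lambda$.
\end{proposition}

\begin{proof}
If $\Lambda$ has at most one point, take a sphere or a horosphere. Otherwise let $C\subset P$ be its convex hull. Choose a smooth convex $\chi\ge0$ vanishing exactly on $(-\infty,0]$, and put
$$f(p)=\int\chi(\ip p\eta)\,d\eta,\qquad p\in P.$$
The integral is taken with respect to the invariant measure, over the unit spacelike vectors $\eta$ in the linear span of $P$ with $\ip C\eta\le0$.

Only hyperplanes separating $p$ from $C$ contribute. So $f$ is smooth, vanishes on $C$, and is bounded at bounded distance from $C$. For linear $\ell$ we have $\nabla^2\chi(\ell)=\chi''d\ell^2+\chi'\ell I$. So $f$ is convex, with positive definite Hessian outside $C$. Let $s=\dist(p,C)$ be large. The hyperplanes near the one perpendicular to the shortest segment from $p$ to $C$, at distance $1$ from $C$, give $f(p)\ge ce^s$. Convexity gives $f(p)\le s|\nabla f(p)|$. Hence $\{|\nabla f|\le1\}$ lies at bounded distance from $C$, and we can choose $r$ greater than the supremum of $f$ on this set.

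The function $\Phi(x)=\min_{p\in P}(|xp|+f(p))$ is convex and $1$-Lipschitz on $\HH$. Let $\Sigma=\{\Phi=r\}$. For $x\in\Sigma$, a minimizer $p$ has $|\nabla f(p)|\le1$, so $t:=|xp|=r-f(p)>0$. The minimum is nondegenerate: if $x\notin P$, the first summand has positive definite Hessian; if $x\in P$, then $|\nabla f(p)|=1$ and so $p\notin C$. Thus $\Phi$ is smooth with unit gradient near $\Sigma$.

The hypersurface $\Sigma$ is at finite Hausdorff distance from $C$, so $\partial_\infty\Sigma=\Lambda$. It is connected, because it bounds a convex body at bounded distance from $P$, which has codimension at least two.

For $0<t'<t$, it coincides near $x$ with the boundary of the $t'$-neighborhood of the convex set $\{\Phi\le r-t'\}$. Hence $\kappa_1\ge\tanh t$. If $x\notin P$, then $\Sigma$ is tangent to the sphere of radius $t$ about $p$ along the orbit of $x$ under rotations about $P$. So $\coth t$ is a principal curvature of multiplicity at least $n-m$. Therefore $\kappa_1\kappa_{m+1}\ge1$ off $P$, and everywhere by continuity.
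\end{proof}

\section{Round Balls and the Hyperbolic Gauss Map}

A unit spacelike vector $\eta$ defines a round ball $B(\eta)\subset\Sp^n$ and a half-space $H(\eta)\subset\HH$ by the inequality $\ip\cdot\eta>0$. The Poincar\'e metric of $B(\eta)$ is $\ip{d\xi}{d\xi}/\ip\xi\eta^2$.

Let $G:X\to\Sp^n$ be a local homeomorphism from a connected Hausdorff space. Two sections of $G$ over a connected set agree everywhere if they agree at one point. A \emph{ball} of $X$ is the image of a section over some $B(\eta)$. A point of $\partial B(\eta)$ is \emph{ideal} for that ball if the section does not extend to a neighborhood of the point. We use two facts.
\begin{enumerate}
\item[(B1)] If two balls $B$ and $B'$ meet, their sections glue. In particular $G(B')$ contains no ideal point of $B$.
\item[(B2)] If $G$ has a section over the complement of a round $(n-2)$-sphere, then $G$ is injective.
\end{enumerate}
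The first holds because the intersection of two round balls is connected. For the second, the preimage of the complement is connected, since it omits only a submanifold of codimension two. So it equals the image of the section. Finally, an open map that is injective over a dense set is injective.

\begin{lemma}\label{tangent}
Let $\phi$ be complete and strictly convex. Every $x\in M$ lies in a ball over $B(N(x))$. If $G$ is injective, then $\phi$ is a proper embedding.
\end{lemma}

\begin{proof}
Put $\eta=N(x)$, $u=\ip\phi\eta$, $v=\ip N\eta$ and $\ell=u+v$. These functions have nondegenerate local maxima at $x$. They decrease along the flow of $-\eta^T$, where $\eta^T$ is the tangential part of $\eta$ and $|\eta^T|^2=1+u^2-v^2$.

On a small level sphere of $\ell$ about $x$ we have $u\le-c<0$ and $v\le1$. So along the flow from this sphere, $c\le|\eta^T|\le1$ as long as $\ell>0$. By completeness the flow carries the sphere through all lower positive levels of $\ell$. Hence on the component $B$ of $\{\ell>0\}$ containing $x$ we have $u\le0$, and $\ell:B\to(0,1]$ is proper. As $|d\ell|_{\hat g}=|\eta^T|\le1$, the metric $\hat g/\ell^2$ is complete on $B$. It is the pullback of the Poincar\'e metric. So $G:B\to B(\eta)$ is a covering, and $B$ is a ball.

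The map $E(x',s)=\cosh s\,\phi(x')+\sinh s\,N(x')$ is a local diffeomorphism that induces a complete metric on $M\times[0,\infty)$. Consider the part $\tilde H_x$ of $E^{-1}(H(\eta))$ lying over $B$. It is connected and misses $\{s=0\}$. It is open and closed in $E^{-1}(H(\eta))$, since $\ip E\eta=ue^{-s}\le0$ over $\partial B$. So it covers $H(\eta)$, and hence maps diffeomorphically onto it.

Now let $G$ be injective, and suppose $\phi(x')\in H(\eta)$. Then $H(\eta)$ meets $H(N(x'))$, so the round balls $B(\eta)$ and $B(N(x'))$ meet. By injectivity the corresponding balls of $M$ meet, and therefore so do $\tilde H_x$ and $\tilde H_{x'}$. The two inverses of $E$ then agree on the convex set $H(\eta)\cap H(N(x'))$. Thus $(x',s)\in\tilde H_x$ for small $s>0$. This gives $x'\in B$ and $u(x')\le0$, a contradiction.

So every tangent hyperplane supports $\phi(M)$, which therefore lies in the boundary of a convex body $K$. Points with the same image have the same normal, hence the same value of $G$, so $\phi$ is injective. Its image is open in $\partial K$ by invariance of domain. It is closed by completeness, since $\partial K$ is locally a Lipschitz graph.
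\end{proof}

We use the following theorem of Kulkarni and Pinkall. It applies to M\"obius manifolds whose universal cover is neither $\Sp^n$ nor $\R^n$. This is the case when $G$ is not injective.

\begin{theorem}[{\cite[Sections 4 and 5]{KP}}]\label{KP}
Suppose $G:M\to\Sp^n$ is not injective. For each $x\in M$ there is a unique ball $B_x\ni x$, over $B(\eta_x)$ say, such that $G(x)=[y_x+\eta_x]$ with $y_x$ in the convex hull $C_x\subset\HH$ of the ideal points of $B_x$. The metric $g_{KP}$ that equals the Poincar\'e metric of $B_x$ at $x$ is continuous and complete. On any ball it is at most the Poincar\'e metric of that ball.
\end{theorem}

From now on $\dist$ on $M$ refers to $g_{KP}$. Define $d:M\to\R$ by
$$\psi(x)=e^{d(x)}(y_x+\eta_x).$$
Then $g_{KP}=e^{-2d}\hat g$, and $\ip{\psi(x)}\eta\le e^{d(x)}$ whenever $x$ lies in a ball over $B(\eta)$. So $d\ge0$ by Lemma \ref{tangent}. For any $y\in\HH$,
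\begin{equation}\label{key}
e^{b_y(x)-d(x)}=\cosh|y\,y_x|-\ip y{\eta_x}.
\end{equation}
Let $x'\in B_x$ be at $\sigma_{y_x}$-distance $\vartheta$ from $x$. Then $\ip{y_x}{\eta_{x'}}\le0$ by (B1), and $\ip{\psi(x')}{\eta_x}=e^{b_{y_x}(x')}\cos\vartheta$. Hence
\begin{equation}\label{step}
\cosh|y_xy_{x'}|+|\ip{y_x}{\eta_{x'}}|=e^{b_{y_x}(x')-d(x')}\le1/\cos\vartheta .
\end{equation}
In particular $g_{KP}\ge G^*\sigma_{y_x}$ on $B_x$. So $\dist(x,x')\le1$ implies $x'\in B_x$ and $\vartheta\le\dist(x,x')$. It follows that $x\mapsto y_x$ is uniformly continuous.

\section{Minimizing Sequences and Proof of Main Theorem}

Suppose that $\phi$ is complete and satisfies \eqref{C} with $m\le n-2$, and that $G$ is not injective. We will reach a contradiction. Put $r=\inf d\ge0$.

Let $d(x_j)\to r$. Compose $\phi$ with isometries to obtain copies $\phi_j:M_j\to\HH$ for which $(y_{x_j},\eta_{x_j})$ is a fixed pair $(o,\eta_0)$. Limits, and the phrase ``almost all $j$'', refer to a fixed free ultrafilter.

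A \emph{limit section} over a connected open set $O\subset\Sp^n$ is a sequence of sections $s_j:O\to M_j$ of the Gauss maps. Two are identified if they agree for almost all $j$. Limit sections over $O$ with one germ in common coincide. So their germs form a Hausdorff space with a local homeomorphism $G$ to $\Sp^n$. We say that $x'_j\in M_j$ \emph{converges} to the germ of $(s_j)$ at $\xi$ if $x_j'=s_j(\xi_j)$ with $\xi_j\to\xi$. Balls of $M_j$ over $B(\eta_j)$, with $\eta_j\to\eta$, determine a limit ball over $B(\eta)$.

Let $B_0$ be the limit of the balls $B_{x_j}$, and let $X$ be the component of the space of germs that contains $B_0$. Limits of ideal points are ideal for the limit ball, since an extension of the limit section extends almost all of the sections.

\begin{lemma}\label{lower}
Let $B$ be a ball of $X$, and let $y$ lie in the convex hull of its ideal points. Then $e^{-b_y}$ converges locally uniformly on $B$. If $x_j'$ converges to a point of $B$, then
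$$\lim\ip y{N_j(x_j')}\le0\qquad\text{and}\qquad\lim b_y(x_j')\ge r .$$
If equality holds in the second inequality, then $y_{x_j'}\to y$.
\end{lemma}

\begin{proof}
We claim that $\lim\ip y{\eta_j}\le0$ whenever $x_j'$ lies in a ball over $B(\eta_j)$. Otherwise $\eta_j/\ip y{\eta_j}$ converges to a vector $\eta$ with $\ip y\eta=1$. The set $O=\{\ip\cdot\eta>0\}\subset\Sp^n$ is a round ball or the complement of a point. It contains an ideal point of $B$, because $y$ is a positive combination of such points. The given balls define a section over $O$. This section meets $B$, since the balls contain $x_j'$ and so agree with the sections defining $B$ on their overlap near $\lim x_j'$. Thus the section of $B$ extends across an ideal point, which is absurd.

The claim for the balls $B_{x_j'}$, together with \eqref{key}, gives the assertions about $b_y(x_j')$. The claim for the balls of Lemma \ref{tangent} gives the assertion about $N_j$. In particular, near any point of $B$ we have $\ip y{N_j}\le\frac12$ for almost all $j$. With $\alpha=\cosh|y\,\phi_j|$, this gives
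$$|de^{-b_y}|_{\sigma_y}=|db_y|_{\hat g}=\frac{|y^T|}{\alpha-\ip y{N_j}}\le\frac{\alpha}{\alpha-1/2}\le2 .$$
So the convergence is locally uniform.
\end{proof}

On such a ball the support functions therefore converge to a continuous function $U$ with values in $(-\infty,\infty]$. Where $U$ is finite, it is a limit support function.

\begin{proposition}\label{limit}
The map $G:X\to\Sp^n$ is injective, and its image contains $\Sp^n\setminus\partial_\infty P$ for some totally geodesic $P$ of dimension $n-1$.
\end{proposition}

\begin{proof}
\emph{Step 1: a line of contact.} By Carath\'eodory's theorem, $o$ is a nonnegative combination of $n+1$ ideal points of $B_{x_j}$. Pass to the limit and discard vanishing coefficients. Then $o$ lies in the relative interior of the convex hull $C$ of finitely many ideal points of $B_0$.

Relative to the span of $C$, we have $U\ge r$ on the part of $B_0$ over $C$, and $U(o,\eta_0)=r$. By Lemma \ref{contact}(i) and continuity, $U(\cdot,\eta_0)=r$ on $C$. Choose a line $\gamma\subset C$, whose endpoints $\xi_\pm$ are ideal for $B_0$, and a point $p_0\in\gamma$.

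\emph{Step 2: hemispheres about $\gamma$.} Let $\mathcal N$ be the set of balls of $X$ over $B(z)$ with $z\in S_\gamma=\Sp^{n-1}$. Identify each with its \emph{center}, the point over $[p_0+z]$. Thus $\mathcal N$ lies in the spherical manifold $G^{-1}(\{p_0\}\times S_\gamma)$.

Members whose centers are within distance $1$ of a given center all contain that center, so their sections glue. Moreover $B(sz+tz')\subset B(z)\cup B(z')$ for $s,t\ge0$, and $B(\lim z_i)\subset\bigcup_iB(z_i)$. So these members form a compact convex set. Hence the component $\mathcal N_0$ of $\mathcal N$ containing $B_0$ is a complete, locally compact length space, locally isometric to convex subsets of $\Sp^{n-1}$.

If two members over $B(z)$ and $B(z')$ meet, then $\xi_\pm$ lie in the closure of $B(z)\cap B(z')$. An extension of one section across $\xi_\pm$ thus extends the other. So $\xi_\pm$ are ideal for every member of $\mathcal N_0$. By Lemma \ref{lower}, $U\ge r$ on every member, with $U$ now taken relative to $\gamma$.

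Let $S\subset\mathcal N_0$ be the closed, nonempty set of centers at which $U=r$. In a ball $B\in S$, the contact set is a product $\gamma\times F_0$ by Lemma \ref{contact}(i). Let $x_j'$ converge to $(p_0,z)\in B$ with $z\in F_0$. Then $y_{x_j'}\to p_0$ by Lemma \ref{lower}, hence $\eta_{x_j'}\to z$. So $(p_0,z)$ is the center of a member of $\mathcal N$. Thus $S$ coincides with $F_0$ near the center of $B$, and Lemma \ref{contact}(ii) gives:
\begin{equation}\label{E}
\text{no linear function of $z$ has a positive local minimum on $S$.}
\end{equation}

\emph{Step 3: a complete great circle lifts to $\mathcal N_0$.} A complete, locally compact length space of curvature at least $1$ has diameter at most $\pi$, unless it is an interval or a circle \cite[Theorems 10.3.1 and 10.4.1]{BBI}. In the exceptional cases, \eqref{E} shows that $S$ cannot lie locally on one side of any of its points. So $S=\mathcal N_0$ and there are no endpoints, as required.

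If the diameter is at most $\pi$, shortest paths map to great arcs of length at most $\pi$. So $\mathcal N_0$ embeds in $\Sp^{n-1}$, and the cone $\mathcal K$ over it is closed and convex. By \eqref{E}, $0$ lies in the convex hull of $S$. Hence some $z_0\in S$ lies in the largest linear subspace of $\mathcal K$. Suppose this subspace is $\R z_0$. Then there is a linear $\ell$ with $\ell(z_0)=0$ and $\ell(w)\ge|w|$ on $\mathcal K\cap z_0^\perp$. The function $\ip{z_0}\cdot+\ell$ has a positive local minimum on $S$ at $z_0$, contrary to \eqref{E}. So $\mathcal K$ contains a $2$-plane through $z_0$.

In either case there are a totally geodesic $P\supset\gamma$ of dimension $n-1$ and a continuous family $B^\theta\in\mathcal N_0$ over $B(e(\theta))$, $\theta\in\R$, with $B^0\in S$. Here $e(\theta)$ parametrizes $S_P$. Sending $(p,\theta)$ to the point of $B^\theta$ over $[p+e(\theta)]$ defines a continuous map $P\times\R\to X$.

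\emph{Step 4: the circle closes after one turn.} If this map is $2\pi$-periodic, then (B2) finishes the proof. Suppose it is not. Then every $\xi\in\partial_\infty P$ is ideal for every $B^\theta$. Otherwise the small circles $[p+e(\cdot)]$, with $p$ near $\xi$, would have periodic lifts, and the family $B^\theta$ would be periodic.

By Lemma \ref{lower}, the function $U$ relative to $P$ satisfies $U\ge r$ on $P\times\R$, with equality at $(p_0,0)$. Lemma \ref{contact}(iv) gives $U\equiv r$. Since $m<n-1$, part (iii) gives $r=0$.

On each compact subset of $P\times\R$, finitely many limit sections patch to maps into $M_j$. For points converging to $(p,\theta)$ we have
$$\cosh|p\,\phi_j|-\ip p{N_j}=e^{b_p}\to1,\qquad \lim\ip p{N_j}\le0 .$$
Hence $\phi_j\to p$ and $N_j=\psi_j-\phi_j\to e(\theta)$ locally uniformly. A subsequence contradicts Lemma \ref{collapse}.
\end{proof}

We now return to $M$. Let $\mathcal B(x,t)$ denote the closed metric ball for $g_{KP}$.

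\begin{lemma}\label{near}
There is $\eps>0$ such that, if $\mathcal B(x,5)$ contains a point where $d<r+10\eps$, then every $x'\in\mathcal B(x,5)$ satisfies:
\begin{enumerate}
\item[(a)] $\ip{y_x}{\eta_{x'}}\le0$, and hence $b_{y_x}(x')\ge d(x')$;
\item[(b)] if $b_{y_x}(x')<r+10\eps$, then $\dist(x,x')<7/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take counterexamples $x_j,x_j'$ with $\eps_j\to0$. They lie within distance $10$ of a minimizing sequence. Form $X$ and $P$ for that sequence. By repeated use of \eqref{step}, $x_j$ and $x_j'$ converge in $X$, and $(y_{x_j},\eta_{x_j})\to(y,\eta)$ and $(y_{x_j'},\eta_{x_j'})\to(y',\eta')$.

Suppose (a) fails for almost all $j$. Then $B(\eta_{x_j'})$ contains an ideal point of $B_{x_j}$, so $B_{x_j}$ and $B_{x_j'}$ are disjoint by (B1). On the other hand, $B(\eta_{x_j'})$ contains at least one point of each antipodal pair $[y_{x_j}\pm w]$ in the $(n-1)$-sphere $\partial B(\eta_{x_j})$. So we can choose $\xi_j\in\partial B(\eta_{x_j})\cap B(\eta_{x_j'})$ converging to a point $\xi\notin\partial_\infty P$.

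By Proposition \ref{limit}, $X$ has a section over a small round ball about $\xi$, and it meets both limit balls. For almost all $j$, the corresponding section of $M_j$ then agrees with those of $B_{x_j}$ and $B_{x_j'}$ on the overlaps. So these balls meet over points near $\xi_j$, a contradiction.

Thus (a) holds and (b) fails for almost all $j$. Then $y'=y$ by \eqref{key}. Since $G|_X$ is injective, ideal points of balls of $X$ lie outside $G(X)$, hence in $\partial_\infty P$. So $y\in P$.

Join $\eta$ to $\eta'$ by a great arc of length at most $\pi$ in the unit sphere of $T_y\HH$. If $\eta'=-\eta$, take the arc through a point of $S_P\setminus\{\pm\eta\}$. For every $v$ on the arc we have $B(v)\subset G(X)$. Slightly smaller concentric balls lift compatibly to $M_j$ for almost all $j$. At their centers, their Poincar\'e metrics are as close to $\sigma_y$ as we wish. Hence $\lim\dist(x_j,x_j')\le\pi<7/2$, a contradiction.
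\end{proof}

\begin{lemma}\label{attain}
The function $d$ attains its infimum.
\end{lemma}

\begin{proof}
Call $x$ \emph{admissible} if it satisfies the hypothesis of Lemma \ref{near}. Set
$$D(x,y)=\min_{\mathcal B(x,4)}b_y,\qquad D(x)=D(x,y_x)\le d(x).$$
Suppose $x$ is admissible and $D(x)\le r+\eps$. By Lemma \ref{near}, a minimizer $x'$ for $D(x)$ satisfies
\begin{equation}\label{min}
r\le d(x')\le D(x),\qquad \dist(x,x')<7/2 .
\end{equation}
So all points of $\mathcal B(x,\frac14)$ are admissible. If $|yy_x|\le4\eps$, then a minimizer of $b_y$ on $\mathcal B(x,5)$ has $b_{y_x}\le r+9\eps$, so its distance from $x$ is less than $7/2$. With Lemma \ref{second} this gives:
\begin{equation}\label{loc}
\text{on $\{|yy_x|\le4\eps\}$, the function $D(\tilde x,\cdot)$ is concave and independent of $\tilde x\in\mathcal B(x,\tfrac14)$.}
\end{equation}
In particular $|D(\tilde x)-D(x)|\le|y_{\tilde x}y_x|$ on a neighborhood of $x$ of uniform size.

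Fix $t\in(r,r+\eps)$, and let $M^t$ be the set of admissible points with $D\le t$. It is nonempty, and it is closed by the above. We show that it is open.

Let $x\in M^t$. For $y\in C_x$, let $\iota(y)$ be the point of $B_x$ over $[y+\eta_x]$. By Theorem \ref{KP}, $y_{\iota(y)}=y$ and $\iota$ is $1$-Lipschitz. On the closed $\eps$-neighborhood $K$ of $C_x$, which is convex, put
$$f(y)=D(\iota(\bar y),y),$$
where $\bar y$ is the point of $C_x$ nearest to $y$.

Let $O$ be the set of $y\in C_x$ for which $\iota(y)$ is admissible and $f(y)<r+\eps$. It is relatively open and contains $y_x$. On $O$ the function $f$ is at least $r$, locally concave and locally $1$-Lipschitz. It tends to $r+\eps$ at the relative boundary of $O$. So the extension of $f|_O$ by the constant $r+\eps$ is bounded, Lipschitz and concave on $C_x$. By Lemma \ref{hull} it is constant. Thus $O=C_x$, and $f=D(x)$ on $C_x$.

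Now \eqref{loc} applies at every point of $\iota(C_x)$. So $f$ is bounded, Lipschitz and concave on all of $K$, and Lemma \ref{hull} gives $f\le D(x)$ on $K$. For $\tilde x$ near $x$ we conclude that $D(\tilde x)=f(y_{\tilde x})\le D(x)\le t$. Hence $M^t$ is open.

Since $M$ is connected, $M^t=M$ for every $t\in(r,r+\eps)$. So $D\equiv r$, and \eqref{min} gives a point where $d=r$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $m\le n-2$, and suppose that $G$ is not injective. By Lemma \ref{attain} there is a constant minimizing sequence. For this sequence, germs of constant sequences of sections embed $M$ in $X$, compatibly with $G$. Proposition \ref{limit} then shows that $G$ is injective on $M$, a contradiction. So $G$ is injective, and $\phi$ is a proper embedding by Lemma \ref{tangent}. Its inner side is connected and locally convex, hence convex. This proves (1).

Part (2) is trivial if $\partial_\infty\Sigma$ has at most one point. Otherwise its first assertion is Theorem \ref{emb}. If $\partial_\infty\Sigma$ is a whole $(m-1)$-sphere, then $C=P$ in that theorem. So the connected hypersurface $\Sigma$ contains a complete tube about $P$ and equals it.

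Finally, the tube of radius $r$ about $\HH^{n-1}$ has $\kappa_1\kappa_n=\tanh r\coth r=1$, and its nontrivial coverings are complete but not embedded. The hypersurfaces of Proposition \ref{ex} have $\kappa_1\kappa_i\ge1$ for all $i>m$, so they satisfy every condition \eqref{cond} of index $m$. This proves sharpness. The Corollary follows from the case $m=1$ and from Proposition \ref{ex} with $m\ge2$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize
\bibitem{AC1} S. Alexander and R. J. Currier, {\it Nonnegatively curved hypersurfaces of hyperbolic space and subharmonic functions}, J. London Math. Soc. (2) {\bf 41} (1990), 347--360.

\bibitem{AC2} S. Alexander and R. J. Currier, {\it Hypersurfaces and nonnegative curvature}, Proc. Sympos. Pure Math. {\bf 54} (3) (1993), 37--44.

\bibitem{BMQ1} V. Bonini, S. Ma and J. Qing, {\it On nonnegatively curved hypersurfaces in hyperbolic space}, arXiv:1603.03862.

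\bibitem{BMQ2} V. Bonini, S. Ma and J. Qing, {\it Hypersurfaces with nonnegative Ricci curvature in hyperbolic space}, arXiv:1709.00091.

\bibitem{Bo} J.-M. Bony, {\it Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier {\bf 19} (1969), 277--304.

\bibitem{BBI} D. Burago, Yu. Burago and S. Ivanov, {\it A Course in Metric Geometry}, Amer. Math. Soc., 2001.

\bibitem{CG} J. Cheeger and D. Gromoll, {\it On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. {\bf 96} (1972), 413--443.

\bibitem{Ep} C. L. Epstein, {\it The asymptotic boundary of a surface imbedded in $\HH^3$ with nonnegative curvature}, Michigan Math. J. {\bf 34} (1987), 227--239.

\bibitem{EGM} J. M. Espinar, J. A. G\'alvez and P. Mira, {\it Hypersurfaces in $\HH^{n+1}$ and conformally invariant equations: the generalized Christoffel and Nirenberg problems}, J. Eur. Math. Soc. {\bf 11} (2009), 903--939.

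\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Gr} M. Gromov, {\it Sign and geometric meaning of curvature}, Rend. Sem. Mat. Fis. Milano {\bf 61} (1991), 9--123.

\bibitem{KP} R. S. Kulkarni and U. Pinkall, {\it A canonical metric for M\"obius structures and its applications}, Math. Z. {\bf 216} (1994), 89--129.

\bibitem{LMQZ} H. Liu, S. Ma, J. Qing and S. Zhong, {\it $p$-Laplace equations in conformal geometry}, arXiv:2308.02468.

\bibitem{MQ} S. Ma and J. Qing, {\it On $n$-superharmonic functions and some geometric applications}, arXiv:1810.10561.

\bibitem{Sm} G. Smith, {\it Moduli of flat conformal structures of hyperbolic type}, arXiv:0804.0744.
\end{thebibliography}
\end{document}
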